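# Twist decomposition of proton structure functions from the complete Balitsky–Kovchegov evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure functions $F_2$ and $F_L$ given by the exact solution of the fixed coupling Balitsky–Kovchegov equation are decomposed into twists, with no expansion in the non-linearity. We construct all twist components and bound the remainders. The leading twist evolves linearly in $Q^2$, and at high energies it carries the whole non-linear correction outside the saturation region. We find the large $Q^2$ asymptotics of every twist, including the normalization. At fixed $x$ and $Q^2$ we prove that the twist $2n$ term grows like $\exp[\bar\alpha_s n^2\log(x_{\rm in}/x)+O(n\log n)]$. The twist series therefore diverges faster than any power of $n!$, unlike in the linear evolution or in the saturation model.

## 1 Introduction and conclusions

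Measurements at the Electron–Ion Collider [1] will reach gluon densities at which unitarity corrections to deep inelastic scattering become important. At small $x$ these corrections are resummed by the Balitsky–Kovchegov (BK) equation [2,3], the non-linear extension of the BFKL equation and a successor of the Gribov–Levin–Ryskin (GLR) equation [4]. Parton distributions, however, are extracted with the leading twist DGLAP formalism. To relate the two descriptions one needs the twist expansion of the BK solution.

The Mellin space method of twist decomposition was developed for the saturation model in Refs. [5,6], where the series was found to be asymptotic. Motyka and Sadzikowski applied it to the BFKL amplitude [7]. Using the vanishing of the triple pomeron vertex in the collinear limit [8], they argued that at double logarithmic accuracy the non-linearity changes only the input of the $Q^2$ evolution. They listed the complete twist analysis of the BK amplitude as an open problem. The method has also been used for exclusive meson production [9].

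The work closest to the present one is their later paper [10]. It treats the first term of Kovchegov's expansion in the non-linearity and evaluates twists 2 and 4 numerically. The correction is small at twist 4 and large at twist 2. It reaches $-73\%$ in the range studied, so the higher orders cannot be neglected.

Here we treat the exact solution and all twists. With $Y=\bar\alpha_s\log(x_{\rm in}/x)$, the conclusions are as follows.

1. The twist expansion exists at every rapidity, and its remainders obey explicit bounds (Theorem 1).
2. Twist 2 evolves in $Q^2$ exactly as in the linear theory. The sum of all higher twists is at most quadratic in the one-pomeron exponential, uniformly in $x$. Outside the saturation region, at high energy, the non-linearity multiplies twist 2 by a factor $0<Z<1$, and the higher twists are negligible (Theorem 2). This establishes the main conclusion of [10] to all orders in that limit.
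3. At large $Q^2$, twist $2n$ is an explicit multiple of the $n$-th power of twist 2 (Theorem 3).
4. At fixed $x$ and $Q^2$, the twist $2n$ terms are positive for large $n$ and grow like $e^{Yn^2+O(n\log n)}$. We determine them up to a factor of order $\sqrt n$ (Theorem 4). No Borel transform of finite order of the twist series has a positive radius of convergence.

The last result is the main one. Its physical source is known: the anomalous dimension of $n$ gluon ladders grows like $n^2$ [11]. That fact concerns $Q^2\to\infty$ at fixed twist. What we add is control that is uniform in $n$, and a proof that these contributions survive all cancellations at fixed $Q^2$. A different limitation of the operator product expansion at small $x$ was discussed in [12]. The factor $Z$ is the BK counterpart of a known prefactor ahead of the Fisher–KPP front [13,14].

All statements concern the leading logarithmic equation with fixed coupling, as in [10].

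## 2 Structure functions from the Balitsky–Kovchegov equation

Following [10], we take a uniform target, massless quarks, the dipole cross section $\sigma_0N(Y,r)$ and the input $N(0,r)=1-e^{-r^2Q_0^2}$. We put
$$\ell=\log(k^2/4Q_0^2),\qquad t=\log(Q^2/4Q_0^2).$$
The function $\phi(Y,\ell)=\int_0^\infty \frac{dr}{r}J_0(kr)N(Y,r)$ is the non-negative solution of
$$\partial_Y\phi=\chi(-\partial_\ell)\phi-\phi^2,\qquad \phi(0,\ell)=\tfrac12E_1(e^\ell),\tag{1}$$
where $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Define the Mellin transforms
$$M(Y,\gamma)=\int d\ell\, e^{\gamma\ell}\phi,\qquad W(Y,\gamma)=\int d\ell\,e^{\gamma\ell}\phi^2 .$$
For $0<{\rm Re}\,\gamma<1$, Eq. (1) gives the exact relation
$$M(Y,\gamma)=e^{Y\chi(\gamma)}M_0(\gamma)-\int_0^Y ds\,e^{(Y-s)\chi(\gamma)}W(s,\gamma),\qquad M_0(\gamma)=\frac{\Gamma(\gamma)}{2\gamma}.\tag{2}$$

A mode $e^{-\gamma\ell}$ of $\phi$ corresponds to $N=2(r^2Q_0^2)^\gamma\,\Gamma(1-\gamma)/\Gamma(\gamma)$. The Mellin transforms of the photon wave functions [6] and the reflection formula then give
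$$F_{2,L}=\frac{N_c\sigma_0\sum_fe_f^2}{4\pi^3}\,Q^2S_{2,L},\qquad S_{2,L}(Y,t)=\int_{0<{\rm Re}\gamma<1}\frac{d\gamma}{2\pi i}\,H_{2,L}(\gamma)\,e^{-\gamma t}M(Y,\gamma),\tag{3}$$
with
$$H_{2,L}=P_{2,L}\,\frac{\pi^2\cos\pi\gamma}{\sin^2\pi\gamma},\qquad P_2=\frac{\gamma^2(2+3\gamma-3\gamma^2)}{(1-4\gamma^2)(3-2\gamma)},\qquad P_L=\frac{2\gamma^3(1-\gamma)}{(1-4\gamma^2)(3-2\gamma)}.\tag{4}$$
The cosine cancels the poles at $\gamma=1/2$ and $3/2$. We omit the index $2,L$ in statements valid for both. For integers $n\ge2$, $P(n)$ is negative and of order $n$.

**The kernel.** We have $\chi(1-\theta)=1/\theta+O(\theta^2)$. The relations $\chi(\gamma)=\chi(1-\gamma)$ and $\chi(\gamma+1)=\chi(\gamma)-2/\gamma$ give, for $j\ge2$,
$$\chi(j-\theta)=\frac1\theta-\frac1{1-\theta}-\sum_{k=2}^{j-1}\frac2{k-\theta}+\big[2\psi(1)-\psi(1+\theta)-\psi(2-\theta)\big].\tag{5}$$
For $0<{\rm Re}\,\theta<1$ the last two terms have derivatives bounded uniformly in $j$. The bracket has non-positive real part, because ${\rm Re}\,\psi(z)\ge\psi(1)$ for ${\rm Re}\,z\ge1$. Hence
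$${\rm Re}\,\chi(j-\theta)\le 1/{\rm Re}\,\theta\qquad(j\ge2).\tag{6}$$

**Bounds on the solution.** The representation
$$\chi(\gamma)=\int_0^\infty du\,\frac{e^{-\gamma u}+e^{-(1-\gamma)u}-2e^{-u}}{1-e^{-u}}$$
has the Lévy–Khintchine form, so the BFKL propagator is a convolution with a positive measure. By the Feynman–Kac formula, an equation $\partial_Yf=[\chi(-\partial_\ell)-V]f$ with $V\ge0$ preserves positivity, and its propagator is dominated by the BFKL one. Taking $V=\phi$ we get
$$0\le\phi\le\phi_{\rm BFKL},\qquad \|e^{\gamma\ell}\phi\|_{L^p}\le C_\gamma e^{Y\chi(\gamma)}\qquad(0<\gamma<1,\ 1\le p\le\infty).\tag{7}$$

Let $\mathcal A(a,b)$ consist of the smooth functions $f$ for which $e^{c\ell}\partial_\ell^kf$ is bounded on $\mathbb R$ for all $k$ and all $c\in(a,b)$. Equivalently, the Mellin transform of $f$ is holomorphic for $a<{\rm Re}\,\gamma<b$ and rapidly decreasing in closed substrips. The derivative $\partial_\ell^k\phi$ obeys the linear equation with $V=2\phi$, with a source made of products of lower derivatives. By induction $\phi\in\mathcal A(0,1)$, uniformly for bounded $Y$.

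The standard bounds $0\le N\le\min(1,N_{\rm BFKL})$, together with $N_{\rm BFKL}\le rQ_0e^{Y\chi(1/2)}$, also give
$$\phi(Y,\ell)\le C(1+Y+|\ell|).\tag{8}$$

**Monotonicity.** We shall need
$$\partial_Y\phi\ge0.\tag{9}$$
Since $\partial_Y\phi$ obeys the linear equation with $V=2\phi$, it is enough to check (9) at $Y=0$. Put $q=e^\ell$. The function $\frac12\int_0^\infty\frac{du}u e^{-uq}f(u)$ has the Mellin transform $\frac12\Gamma(\gamma)\int du\,u^{-\gamma-1}f(u)$. At $Y=0$ the functions $\phi$, $\chi(-\partial_\ell)\phi$ and $\phi^2$ are of this form, with $f=1_{u>1}$, $f={\rm sgn}(u-1)\log|u-1|$ and $f=1_{u>2}\log(u-1)$ respectively. Therefore
$$\partial_Y\phi|_{Y=0}=\frac12\int_0^1dv\,\log\frac1v\left[\frac{e^{-(1-v)q}}{1-v}-\frac{e^{-(1+v)q}}{1+v}\right]>0 .$$

## 3 Twist decomposition to all orders in the non-linearity

As in [5–7,10], twist $2j$ is the contribution of the singularity at $\gamma=j$.

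**Theorem 1.** *For every $Y$, the function $M(Y,\gamma)$ extends to a single-valued holomorphic function on $\{{\rm Re}\,\gamma>0\}\setminus\{1,2,\dots\}$, rapidly decreasing as $|{\rm Im}\,\gamma|\to\infty$. Consequently $S=\sum_{j=1}^nS^{(2j)}+\Delta_n$, where*
$$S^{(2j)}=-\mathop{\rm Res}_{\gamma=j}He^{-\gamma t}M,\qquad \Delta_n=\int_{n<{\rm Re}\gamma<n+1}\frac{d\gamma}{2\pi i}\,He^{-\gamma t}M .\tag{10}$$
*For $n\ge1$, $0<\theta<1$ and all $t$,*
$$|\Delta_n|\le \frac{C^n\,n!}{\theta^2(1-\theta)^2}\exp\Big[-(n+1-\theta)t+\frac{(n+1)^2Y}{\theta}\Big],\tag{11}$$
*where $C$ depends only on an upper bound for $Y$.*

### 3.1 Analytic continuation

Let $\mathcal E$ be the algebra of entire functions of zero exponential type.

**Lemma 1.** *Let $f_-\in\mathcal A(n-1,n)$ and $f_+\in\mathcal A(n,n+1)$. Then $f_--f_+\in e^{-n\ell}\mathcal E$ if and only if their Mellin transforms are restrictions of one function, holomorphic for $n-1<{\rm Re}\,\gamma<n+1$, $\gamma\ne n$, and rapidly decreasing at large $|{\rm Im}\,\gamma|$.*

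*Proof.* If the common continuation exists, $f_--f_+$ is an integral over an arbitrarily small circle around $n$. It therefore belongs to $e^{-n\ell}\mathcal E$.

Conversely, let $v=f_--f_+\in e^{-n\ell}\mathcal E$. Let $\vartheta$ be a smooth step, equal to 0 for $\ell\le0$ and to 1 for $\ell\ge1$. Then
$$f_--\vartheta v=f_++(1-\vartheta)v\in\mathcal A(n-1,n+1).$$
In the transform of $\vartheta v$, the ray of integration $[1,\infty)$ can be rotated through any angle. This continues the transform to all $\gamma\neq n$. For ${\rm Re}\,\gamma>n$ the ray points to $-\infty$, and the result is minus the transform of $(1-\vartheta)v$, as required. Vertical rays show that the continuation is bounded for $|{\rm Im}\,\gamma|\ge1$ in the strip. The same argument applied to the derivatives of $\vartheta v$ gives rapid decrease. ∎

Suppose $M$ has been continued to ${\rm Re}\,\gamma<n$, which is true for $n=1$. For $j<n$ let $R_j\in\mathcal A(j,j+1)$ be the inverse transform of $M$ in the strip $j<{\rm Re}\,\gamma<j+1$. Then $R_0=\phi$, and $\phi_j=R_{j-1}-R_j\in e^{-j\ell}\mathcal E$ is the twist $2j$ part of $\phi$.

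Put $T_0=\phi^2$. For $1\le k\le n$, a telescoping sum gives
$$T_k\equiv\phi^2-\sum_{i+j\le k}\phi_i\phi_j=\sum_{\substack{i+j=k-1\\ i,j\ge0}}R_iR_j-\sum_{\substack{i+j=k\\ i,j\ge1}}R_iR_j .\tag{12}$$
Only $R_0,\dots,R_{k-1}$ appear here. Since $R_iR_j\in\mathcal A(i+j,i+j+2)$, we have $T_k\in\mathcal A(k,k+1)$. Moreover $T_{k-1}-T_k\in e^{-k\ell}\mathcal E$.

By Lemma 1, $W$ continues to ${\rm Re}\,\gamma<n+1$, with singularities only at integers and with bounds uniform for bounded $s$. In vertical strips ${\rm Re}\,\chi$ is bounded above for $|{\rm Im}\,\gamma|\ge1$. So Eq. (2) continues $M$ to the same region. This closes the induction and proves (10).

### 3.2 Evolution of the remainders

Define $a_j=(-1)^{j-1}e^{j\ell}R_{j-1}$ and $\hat a(\theta)=\int d\ell\,e^{-\theta\ell}a(\ell)$. Then $\hat a_j(s,\theta)=(-1)^{j-1}M(s,j-\theta)$ for $0<{\rm Re}\,\theta<1$. By (2) and (12), for $j\ge2$,
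$$\partial_sa_j=\chi(j-\partial_\ell)a_j+U_j+V_j,\qquad U_j=\sum_{i=1}^{j-1}a_ia_{j-i},\qquad V_j=e^{-\ell}\sum_{i=2}^{j-1}a_ia_{j+1-i}.\tag{13}$$
This triangular system is exact, and it is driven by the full solution $a_1=e^\ell\phi$.

For real $\theta$ and a weight $0<w\le1$ we use the norm
$$\|a\|_\theta=\max\Big\{\int\frac{d\nu}{2\pi}|\hat a(\theta+i\nu)|,\ \ w\sup_\nu|\hat a(\theta+i\nu)|\Big\}.$$
It satisfies $\|ab\|_{\theta+\theta'}\le\|a\|_\theta\|b\|_{\theta'}$. By (6),
$$\|a_j(s)\|_\theta\le e^{s/\theta}\|a_j(0)\|_\theta+\int_0^sd\sigma\,e^{\sigma/\theta}\,\|(U_j+V_j)(s-\sigma)\|_\theta .\tag{14}$$
The estimate $|M_0(u+i\nu)|\le u\Gamma(u)/[2(u^2+\nu^2)]$ gives $\|a_j(0)\|_\theta\le(j-1)!$.

For $j=1$ we use (2), the fact that $\phi^2\in\mathcal A(0,2)$, and ${\rm Re}\,\chi(1-z)\le{\rm Re}(1/z)+2$ for $0<{\rm Re}\,z\le1/2$. The result is
$$|\hat a_1(s,\theta+i\nu)|\le \frac{C}{(1+|\nu|)^{3}}\exp\frac{s\theta}{\theta^2+\nu^2}\qquad(0<\theta\le\tfrac12,\ s\le Y).\tag{15}$$
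In particular $\|a_1\|_\theta\le C_0e^{s/\theta}$, where we may take $C_0\ge2$.

**Lemma 2.** *For $j\ge2$, $0<\theta<1$ and $s\le Y$, both $\|a_j(s)\|_\theta$ and $\|V_j(s)\|_\theta$ are at most $C_0^{2j-2}(j-1)!\,e^{j^2s/\theta}$.*

*Proof.* We use induction on $j$. In $U_j$ we estimate $a_i$ on the line $i\theta/j$. The growth rates add up to $j^2/\theta$, so $U_j$ obeys the stated bound. For $V_j$ we use
$$\|V_j\|_\theta\le2\sum_{1\le l\le(j-1)/2}\|a_{j-l}\|_{\theta+\delta}\,\|a_{l+1}\|_{1-\delta},\tag{16}$$
insert the induction hypothesis and let $\delta\to0$. With $i=j-l\ge l+1$,
$$\frac{j^2}\theta-\frac{i^2}\theta-(l+1)^2\ge\frac{2il-2l-1}{\theta}\ge\frac{jl}{4\theta}.\tag{17}$$
Since $(i-1)!\,l!\le(j-2)!$, the stated bound holds for $V_j$ too. In (14) each of the two sources gains a factor $\theta/(j^2-1)\le1/3$. The initial term is at most $1/4$ of the bound. ∎

On the line ${\rm Re}\,\gamma=n+1-\theta$ we have $|H|\le Cn\,\theta^{-2}(1-\theta)^{-2}$. Lemma 2 with $j=n+1$ now gives (11), and Theorem 1 is proved.

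## 4 Results

### 4.1 The leading twist

Let $\gamma_c\approx0.63$ minimize $\chi(\gamma)/\gamma$. At large $Y$ the saturation line is $t\simeq\chi'(\gamma_c)Y$ [15]. Define
$$Z(\gamma)=1-\frac1{M_0(\gamma)}\int_0^\infty ds\,e^{-s\chi(\gamma)}W(s,\gamma).\tag{18}$$
Let $\gamma_\omega=1/\omega+\dots$ be the BFKL anomalous dimension [16], defined by $\chi(\gamma_\omega)=\omega$.

**Theorem 2.**

*(i) For large ${\rm Re}\,\omega$,*
$$\int_0^\infty dY\,e^{-\omega Y}e^tS^{(2)}(Y,t)=\frac{Z\,H\,M_0}{\chi'}\bigg|_{\gamma=1-\gamma_\omega}e^{\gamma_\omega t}+c(\omega),\qquad c_L(\omega)=0.$$
*Thus the twist 2 parts of $F_L$ and of $\partial F_2/\partial\log Q^2$ obey the homogeneous linear evolution equation with anomalous dimension $\gamma_\omega$.*

*(ii) For $1/2<\gamma<1$, all $Y\ge0$ and all $t$,*
$$|S-S^{(2)}|\le C_\gamma\big(e^{-\gamma t+Y\chi(\gamma)}\big)^2 .$$

*(iii) Let $Y\to\infty$ along $t=\chi'(\gamma)Y$ with $\gamma_c<\gamma<1$. Then $S^{(2)}/S_{\rm BFKL}\to Z(\gamma)\in(0,1)$, and $S/S^{(2)}\to1$ exponentially fast.*

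*Proof.* (i) Write $S^{(2)}$ as an integral over the circle $|\gamma-1|=1/4$. By (7), $W$ is holomorphic on this disc and grows at most exponentially in $s$. The Laplace transform of (2) is $[M_0-\widetilde W(\omega,\gamma)]/[\omega-\chi(\gamma)]$. By Rouché's theorem it has one pole in the disc, at $1-\gamma_\omega$. It vanishes at $\gamma=1$. This zero cancels the simple pole of $H_L$ and reduces the double pole of $H_2$ to a simple one. Taking residues gives the formula.

(ii) On the line ${\rm Re}\,\gamma'=2\gamma$, Eq. (7) with $p=2$ gives $|W(s,\gamma')|\le C e^{2s\chi(\gamma)}$. By (6), ${\rm Re}\,\chi(\gamma')\le1/(2-2\gamma)<\chi(\gamma)$. Hence (2) gives $|M|\le Ce^{2Y\chi(\gamma)}$. Since $H$ is integrable on this line, the bound on $\Delta_1$ follows.

(iii) Put $p=\gamma/\gamma_c\in(1,2)$ and write $e^{\gamma\ell}\phi^2=(e^{\gamma_c\ell}\phi)^p\phi^{2-p}$. Estimate the last factor by (8). Estimate the first by (7), with exponents slightly above and below $\gamma_c$. Since $p\chi(\gamma_c)<\chi(\gamma)$, there is $\eta>0$ such that
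$$W(s,\gamma)\le Ce^{(\chi(\gamma)-\eta)s},\tag{19}$$
locally uniformly in $\gamma$. So $Z$ is holomorphic near the interval $(\gamma_c,1)$.

Insert (2) into (3), with the contour through the saddle point $\gamma$. The first term is
$$S_{\rm BFKL}\sim H(\gamma)M_0(\gamma)\,\frac{e^{-\gamma t+Y\chi(\gamma)}}{\sqrt{2\pi\chi''(\gamma)Y}}.$$
At fixed $s$, the ratio of the second term to the first tends to $e^{-s\chi}W/M_0$. By (19) this ratio is at most $Ce^{-\eta s}\sqrt{Y/(1+Y-s)}\le Ce^{-\eta s}\sqrt{1+s}$. Dominated convergence gives $S/S_{\rm BFKL}\to Z(\gamma)$.

We have $Z<1$ because $W>0$. By (2), $Z=\lim_{s\to\infty} e^{-s\chi}M(s,\gamma)/M_0\ge0$. Suppose $Z(\gamma)=0$. Then (2) and (19) give
$$|M(s,\gamma+i\nu)|\le M(s,\gamma)\le Ce^{(\chi(\gamma)-\eta)s}.$$
Hence $Z(\gamma+i\nu)=0$ for small $\nu$, and so $Z\equiv0$. This is impossible, since (18) shows that $Z\to1$ as $\gamma\to1$.

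Finally $\chi(\gamma)<\gamma\chi'(\gamma)$ for $\gamma>\gamma_c$. So (ii) shows that $(S-S^{(2)})/S_{\rm BFKL}$ vanishes exponentially. ∎

### 4.2 Higher twists

Define
$$d_1=1,\qquad \Big(j-\frac1j\Big)d_j=\sum_{i=1}^{j-1}d_id_{j-i},\tag{20}$$
so that $d_2=2/3$, $d_3=1/2$ and $d_4=52/135$. By induction $(2/3)^{j-1}\le d_j\le1$. Also $d_id_{j-i}\le jd_j$.

**Theorem 3.** *Fix $Y>0$ and let $t\to\infty$. Put $\varepsilon=\sqrt{Y/t}$ and $\Phi=(\varepsilon^3/16\pi Y)^{1/2}e^{-t+2\sqrt{Yt}}$. Then, with relative errors $O(\varepsilon^{1/2})$,*
$$S_L^{(2)}\simeq\frac{2\Phi}{3\varepsilon},\qquad S_2^{(2)}\simeq\frac{2\Phi}{3\varepsilon^2},\qquad S^{(2n)}\simeq\frac{|P(n)|\,d_n}{n^2}\,\varepsilon^{n-3}\,\Phi^n\quad(n\ge2\text{ fixed}).\tag{21}$$

**Theorem 4.** *Fix $Y>0$ and put*
$$\Lambda_n=\frac{d_{n+1}\,e^{(n+1)^2Y-nt}}{[16\pi Y(n+1)^5]^{(n+1)/2}}.$$
*There are positive constants $c,C,n_0$, depending only on $Y$, such that for $n\ge n_0$ and $|t|\le n^2Y/2$,*
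$$c\,n^5\Lambda_n\le-\Delta_n\le C\,n^{11/2}\Lambda_n.\tag{22}$$
*At fixed $t$ and large $n$, the term $S^{(2n)}$ obeys bounds of the same form as $-\Delta_n$. In particular it is positive, and*
$$\lim_{n\to\infty}\frac{\log S^{(2n)}}{n^2}=Y=\bar\alpha_s\log\frac{x_{\rm in}}x .$$

Both theorems are proved in Section 5.

### 4.3 Discussion

The first order approximation of [10] replaces $\phi$ by $\phi_{\rm BFKL}$ in $W$. By (7) and (18) it overestimates the correction $1-Z$, as expected there. The twist 2 formulae in (21) agree with the BFKL results of [7], in accordance with $Z\to1$ as $\gamma\to1$. At twist 4 we find
$$S^{(4)}_{2,L}\simeq\tfrac25\sqrt{Y/t}\,\big(S_L^{(2)}\big)^2 .$$

For the BFKL amplitude, a circle of radius $1/2$ in (10) gives $|S^{(2n)}|\le C^nn!$. The case $Y=0$ of this bound is the saturation model. The growth in Theorem 4 is therefore a non-linear effect.

Its origin is as follows. A fan of $n+1$ ladders behaves like $e^{-(n+1)\ell+2(n+1)\sqrt{Y\ell}}$. It feeds the coefficient of twist $2n$ through an integral with weight $e^{n\ell}$. This integral has a saddle point at $\ell=(n+1)^2Y$, where the integrand equals $e^{(n+1)^2Y}$. The fan first appears at order $n$ in the non-linearity, so any fixed truncation misses it at high twist.

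It follows that no bound $|S^{(2n)}|\le C^n(n!)^k(Q_s^2/Q^2)^n$ can hold, whatever $k$ and the saturation scale $Q_s$ may be. The expansion is still accurate at large $Q^2$. By (22), truncation at $n\approx t/2Y$ leaves an error $\exp[-t^2/4Y+O(t\log t)]$.

Theorem 4 does not conflict with the small twist 4 found in [10] for HERA kinematics. The saddle point lies at very large transverse momenta, where running coupling and kinematic corrections would matter. We make no claim about equations that include them.

## 5 Non-linear evolution of higher twists in the collinear region

In this section $Y>0$ is fixed and $\varepsilon$ is small. Constants do not depend on $j$ or $\varepsilon$, except in Section 5.2, where the twist is fixed.

### 5.1 The double logarithmic regime

We start with a single ladder. For $\theta=\varepsilon+i\nu$ with $|\nu|\le\varepsilon$ we have ${\rm Re}(1/\theta)\ge1/(2\varepsilon)$. Then (2) gives $\hat a_1=\frac12e^{s/\theta}(1+O(\varepsilon))$. For $Y/2\le s\le Y$ the region $|\nu|>\varepsilon$ is exponentially suppressed by (15). Laplace's method yields, uniformly in such $s$,
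$$\int\frac{d\nu}{2\pi}|\hat a_1(s,\varepsilon+i\nu)|=\sqrt{\frac{\varepsilon^3}{16\pi s}}\;e^{s/\varepsilon}\,(1+O(\varepsilon)),\tag{23}$$
$$a_1(s,\ell)=\frac{(s/\ell)^{3/4}}{\sqrt{16\pi s}}\;e^{2\sqrt{s\ell}}\,\big(1+O(\ell^{-1/2})\big)\qquad(\ell\to\infty).\tag{24}$$

The propagator in (13) is not positive. We therefore compare (13) with an auxiliary system. Put $a_1^+=a_1$, and for $2\le j<1/\varepsilon$ define
$$\partial_sa_j^+=\int_{-\infty}^\ell d\ell'\,a_j^+(s,\ell')-\kappa_ja_j^++U_j^+,\qquad U_j^+=\sum_{i=1}^{j-1}a_i^+a_{j-i}^+,\qquad a_j^+(0)=0.\tag{25}$$
Here $\kappa_j=1/(j\varepsilon)-\chi(j-j\varepsilon)\ge0$. The symbol $1/\theta-\kappa_j$ agrees with $\chi(j-\theta)$ at $\theta=j\varepsilon$, and its propagator is positive. Extend all functions by zero to $s<0$. By (9) and induction, *$a_j^+$ and $U_j^+$ are non-negative and non-decreasing in $s$.*

Put $h=(\varepsilon^3/16\pi Y)^{1/2}$, $v=1-s/Y$, $\lambda_j=(j-1/j)/\varepsilon$, and
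$$b_j(s)=d_j\varepsilon^{j-1}h^je^{js/\varepsilon},\qquad G(s)=(1+K\varepsilon)\big(e^{v}+\varepsilon^{1-18v}\big),\qquad B_j=b_jG^{2j-1}.$$
By (20), $\sum_ib_ib_{j-i}=\lambda_jb_j$. Since $G(Y)=1+O(\varepsilon)$, we have $B_j(Y)=b_j(Y)e^{O(j\varepsilon)}$. From now on, the norm of a quantity with index $j$ is taken at $\theta=j\varepsilon$ with weight $w=h$.

**Proposition.** *There are $K$, $C$ and $\varepsilon_0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and $0\le s\le Y$.*

*(a) If $j\varepsilon<1$, then*
$$\|a_j\|\le B_j,\qquad\|V_j\|\le\varepsilon^3B_j,\qquad\|a_j^+\|\le B_j,\qquad\|(\partial_\ell-j\varepsilon)a_j^+\|\le Cj\varepsilon^{3/2}B_j.$$

*(b) If $(j+1)\varepsilon\le1$, then $\|a_j-a_j^+\|\le C\varepsilon\log(1/\varepsilon)\,B_j$.*

*(c) If $(j+1)\varepsilon\le1$, $s\ge Y-\varepsilon$ and $|\ell-Y/\varepsilon^2|\le1/\varepsilon$, then $a_j^+(s,\ell)\ge e^{-Cj\varepsilon}\,b_j(s)\,e^{j\varepsilon\ell}$.*

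*Proof.* **Three inequalities.** For large $K$, and for $\varepsilon$ below a threshold independent of $K$,
$$B_j(s)\ge\varepsilon^{-5j}e^{js/\varepsilon}\qquad(s\le Y/2),\tag{26}$$
$$e^{\sigma/(j\varepsilon)}B_j(s-\sigma)\le e^{-j\sigma/(2\varepsilon)}B_j(s)\qquad(j\ge2,\ \sigma\ge0),\tag{27}$$
$$\int_0^sd\sigma\,e^{\sigma/(j\varepsilon)}\sum_i(B_iB_{j-i})(s-\sigma)\le(1-\varepsilon)B_j(s)\qquad(j\ge2).\tag{28}$$
The first follows from $G\ge\varepsilon^{-8}$ for $s\le Y/2$. The second follows from $G(s-\sigma)\le e^{\alpha\sigma}G(s)$, where $\alpha=18\log(1/\varepsilon)/Y$.

The left side of (28) is at most $b_j(s)\,\mathbb E\,G(s-\sigma)^q$, where $q=2j-2$ and $\sigma$ is exponentially distributed with rate $\lambda_j$. Since $q/\lambda_j\le2\varepsilon$, we have $(\mathbb E e^{q\mu\sigma})^{1/q}\le1+3\mu\varepsilon/q$ for $0\le\mu\varepsilon\le1/6$. Minkowski's inequality, applied to the two terms of $G$, gives
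$$\mathbb E\,G(s-\sigma)^q\le G(s)^q\exp(3\varepsilon/Y+3\varepsilon\alpha p),\qquad p=\min(1,\varepsilon^{1-18v}).$$
Now $e^{3\varepsilon\alpha p}\le1+p$ and $e^{3\varepsilon/Y}\le(1-\varepsilon)(1+K\varepsilon)$. So the exponential is at most $(1-\varepsilon)G(s)$, which proves (28).

**Part (a).** We prove $\|a_j\|\le B_j$ by induction on $j$, simultaneously for all $\varepsilon\le2\varepsilon_0$ with $j\varepsilon<1$. We fix $\varepsilon_0$ first. The range $\varepsilon_0\le\varepsilon\le2\varepsilon_0$ involves finitely many $j$, and it is covered by (15) and Lemma 2 once $K$ is large. So let $\varepsilon\le\varepsilon_0$.

For $j=1$ and $s\le Y/2$ use (15) and (26). For $s\ge Y/2$ use (23), the inequality $\sqrt{Y/s}\le e^v$, and $|\hat a_1|\le M_0(1-\varepsilon)e^{s\chi(\varepsilon)}\le e^{s/\varepsilon}$.

For $j\ge2$ we first bound $V_j$. If $s\le Y/2$, Lemma 2, the inequality $j<1/\varepsilon$ and (26) suffice. If $s\ge Y/2$ we use (16). We bound $a_{l+1}$ by Lemma 2. We bound $a_i$, where $i=j-l$, by the induction hypothesis at $\varepsilon'=j\varepsilon/i<2\varepsilon$; the larger weight $h(\varepsilon')$ only strengthens the norm.

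Replacing $\varepsilon$ by $\varepsilon'$ multiplies $G$ by at most $(j/i)^2$. It therefore multiplies $\varepsilon^{i-1}h^iG^{2i-1}$ by at most $(j/i)^{7i}\le e^{7l}$. Using (17) and $d_i\le j(3/2)^ld_j$, we obtain
$$\|V_j\|\le B_j\sum_{l\ge1}\big(\varepsilon^{-C}e^{-Y/(8\varepsilon)}\big)^l\le\varepsilon^3B_j,$$
with $C$ independent of $K$.

In (14), the initial term and $V_j$ now each contribute at most $\varepsilon^3B_j$, by (26) and (27). By (28), $U_j$ contributes at most $(1-\varepsilon)B_j$. This closes the induction.

The bound on $a_j^+$ follows from (28) alone. The derivative bound holds for $j=1$ by (15) and (26). It extends to all $j$ by the Leibniz rule and (28).

**Part (b).** Let $\eta_j=\sup_s\|a_j-a_j^+\|/B_j$, so that $\eta_1=0$. By (5), on the line $\theta=j\varepsilon+i\nu$,
$$\big|\chi(j-\theta)-1/\theta+\kappa_j\big|\le C|\nu|+\frac{2\cdot 1_{j\varepsilon>1/2}}{1-j\varepsilon}.$$
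Subtract (25) from (13), and treat this difference of symbols acting on $a_j^+$ as a source. Part (a), (27) and (28) give
$$\eta_j\le\max_i(\eta_i+\eta_{j-i})+C\varepsilon^{5/2}+C\varepsilon^2\,\frac{1_{j\varepsilon>1/2}}{1-j\varepsilon}.$$
At most one of $i$ and $j-i$ exceeds $1/(2\varepsilon)$. By induction,
$$\eta_j\le C(j-1)\varepsilon^{5/2}+C\varepsilon^2\sum_{1/(2\varepsilon)<i\le j}\frac1{1-i\varepsilon}=O\big(\varepsilon\log(1/\varepsilon)\big).$$

**Part (c).** Put $\beta_j=a_j^+/(b_je^{j\varepsilon\ell})\ge0$ and $p_i=d_id_{j-i}/\sum_kd_kd_{j-k}$. The solution of (25) reads
$$\beta_j(s,\ell)=\frac{\lambda_j}{\lambda_j+\kappa_j}\sum_ip_i\,\mathbb E\,(\beta_i\beta_{j-i})(s-\sigma,\ell-\xi).\tag{29}$$
Here $\sigma$ is exponentially distributed with rate $\lambda_j+\kappa_j$. Given $\sigma$, the variable $\xi$ is a sum of independent exponential variables of mean $1/(j\varepsilon)$, whose number is Poisson distributed with mean $\sigma/(j\varepsilon)$. Computing second moments shows that $\sigma/\varepsilon$ and $\varepsilon\xi$ have $L^2$ norms at most $C/j$.

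By (5), $\kappa_j\le(1-j\varepsilon)^{-1}+C\log j$. Also $j(1-j\varepsilon)\ge1/2$ in the present range. So the prefactor in (29) lies between $e^{-C\varepsilon}$ and 1.

For constants $A,D\ge1$ put
$$\tau=\frac{Y-s}\varepsilon,\qquad\rho=\varepsilon\ell-\frac Y\varepsilon,\qquad E=A\varepsilon(D+\tau^2+\rho^2),\qquad\zeta=e^{-Y^2/(4\varepsilon)}.$$
We claim that for all $s\le Y$ and all $\ell$,
$$\beta_j\ge e^{-(2j-1)E}-j\zeta .\tag{30}$$

In the rectangle $Y/2\le s\le Y$, $Y/2\le\varepsilon^2\ell\le2Y$, Eq. (24) gives
$$\log\beta_1=-\big(\sqrt{\varepsilon\ell}-\sqrt{s/\varepsilon}\big)^2+O\big(\varepsilon(1+|\tau|+|\rho|)\big)\ge-E$$
if $A$ is large. Outside the rectangle $e^{-E}\le\zeta$. Thus (30) holds for $j=1$.

The induction hypothesis and positivity give $\beta_i\beta_{j-i}\ge e^{-(2j-2)E}-j\zeta$. The moment bounds give
$$(2j-2)\big[\mathbb E\,E(s-\sigma,\ell-\xi)-E(s,\ell)\big]\le CA\varepsilon(1+|\tau|+|\rho|).$$
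For large $D$, the right side plus $C\varepsilon$ is at most $E$. Jensen's inequality in (29) then yields (30). In the region stated in (c) we have $E=O(\varepsilon)$, and $\zeta$ is exponentially small. ∎

### 5.2 Fixed twist at large scales

*Proof of Theorem 3.* Take $\varepsilon=\sqrt{Y/t}$ and write $\Delta_0=S$. By (10),
$$\Delta_{n-1}=(-1)^{n-1}e^{-nt}\int_{{\rm Re}\,\theta=n\varepsilon}\frac{d\theta}{2\pi i}\,H(n-\theta)\,e^{\theta t}\,\hat a_n(Y,\theta).$$
On this line the ratio $H(n-\theta)/H(n-n\varepsilon)$ is bounded and equals $1+O(|\nu|/\varepsilon)$. By (b) and the derivative bound in (a), the integral is
$$H(n-n\varepsilon)\big[a_n^+(Y,t)+O(\varepsilon^{1/2})B_n(Y)e^{n\varepsilon t}\big].$$
By (a) and (c), $e^{-nt}a_n^+(Y,t)=d_n\varepsilon^{n-1}\Phi^n(1+O(\varepsilon))$. By (11), $\Delta_n$ is smaller by a power of $Q^2$, so $S^{(2n)}\simeq\Delta_{n-1}$.

It remains to insert the poles of (4). These are $H_L(1-\varepsilon)\simeq2/(3\varepsilon)$, $H_2(1-\varepsilon)\simeq2/(3\varepsilon^2)$, and $H(n-n\varepsilon)\simeq(-1)^nP(n)/(n\varepsilon)^2$ for $n\ge2$. ∎

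The same proof applies to other observables. For the dipole amplitude, replace $H$ by $2\Gamma(1-\gamma)/\Gamma(\gamma)$ and $t$ by $-\log(r^2Q_0^2)$. This gives
$$N^{(4)}\simeq\frac{Y}{6t}\big(N^{(2)}\big)^2,$$
whereas the eikonal formula gives $-\frac12(N^{(2)})^2$.

For the gluon distribution of [10], write $xg=N_cS_\perp Q^2\,\mathcal G/(\pi^2\alpha_s)$, where $S_\perp$ is the target area. Then $\mathcal G$ has the weight $\gamma^2/(1-\gamma)$. Its linear growth is harmless for $n\le2$, because $V_2=0$ and the derivative bound in (a) then holds for $a_n$ itself. We obtain $\mathcal G^{(4)}\simeq\frac83\varepsilon^3(\mathcal G^{(2)})^2$.

Substituting a power expansion into the GLR equation at large $N_c$ gives $\frac12\varepsilon(\mathcal G^{(2)})^2$ instead. The ratio is $16Y/(3t)$. This fixes the coefficient of the suppression relative to GLR that was identified in [10].

### 5.3 The high twist regime

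*Proof of Theorem 4.* Put
$$m=n+1,\qquad\delta=m^{-2},\qquad\varepsilon=\frac{1-\delta}{m},\qquad B=B_m(Y).$$
Part (a) applies to $j=m$, and parts (b) and (c) apply to all $j<m$. Up to factors bounded above and below, $Be^{-nt}$ equals $m\Lambda_n$ and $1/h$ equals $m^{3/2}$.

With $\gamma=n+z$, Eqs. (4) and (10) give
$$\Delta_n=e^{-nt}\int_{{\rm Re}\,z=\delta}\frac{dz}{2\pi i}\,P(n+z)\,\frac{\pi^2\cos\pi z}{\sin^2\pi z}\,e^{-zt}\,\hat a_m(Y,1-z).\tag{31}$$
On this line ${\rm Re}(1-z)=m\varepsilon$, so $|\hat a_m|\le B/h$. Also $|e^{-zt}|\le C$ and $\int|dz|\,|z|^{-2}=\pi m^2$. Hence $|\Delta_n|\le C|P(n)|e^{-nt}m^{7/2}B$, which is the upper bound in (22).

For the lower bound we make two replacements in (31).

First, the kernel $P(n+z)\pi^2\cos\pi z/\sin^2\pi z$ differs from $P(n)/z^2$ by $O(|P(n)|)$ in $L^1$ norm. Replacing it changes the integral by $O(|P(n)|m^{3/2}B)$.

Second, we claim that
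$$\hat a_m(Y,1-z)=\int_0^Yd\sigma\,e^{-\sigma/z}\,\hat U_m^+(Y-\sigma,1-z)+O\Big(\frac{\log(m+|z|)}{m}\,\frac Bh\Big).\tag{32}$$
In the solution of (13), the initial term and $V_m$ contribute $O(\varepsilon^3B/h)$. By (b) and (28), replacing $U_m$ by $U_m^+$ costs $O(\varepsilon\log(1/\varepsilon)B/h)$. Finally, (5) and (6) give
$$\big|e^{\sigma\chi(n+z)}-e^{-\sigma/z}\big|\le C\sigma\, e^{\sigma/(m\varepsilon)}\log(m+|z|).$$
By (27) and $\|U_m^+\|\le\lambda_mB_m$, the change of propagator costs $O(m^{-2}\log(m+|z|)B/h)$. This proves (32).

The remaining $z$ integral is elementary:
$$\int\frac{dz}{2\pi i}\,\frac{e^{zu-\sigma/z}}{z^2}=1_{u>0}\;\partial_\sigma\big[1-J_0(2\sqrt{\sigma u})\big].$$
Collecting the errors, we find
$$\Delta_n=P(n)\,e^{-nt}\big[I+O(m^{5/2}B\log m)\big],\tag{33}$$
$$I=\int_t^\infty d\ell\,e^{-\ell}\int_0^\infty d\sigma\;U_m^+(Y-\sigma,\ell)\;\partial_\sigma\Big[1-J_0\big(2\sqrt{\sigma(\ell-t)}\big)\Big].$$

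The kernel in $I$ oscillates, but monotonicity rules out a cancellation. The function $U_m^+(Y-\sigma,\ell)$ is non-increasing in $\sigma$ and vanishes for $\sigma>Y$. After an integration by parts, the inner integral is the integral of $1-J_0\ge0$ against a positive measure. This measure gives the set $\sigma\ge\delta$ the mass $U_m^+(Y-\delta,\ell)$.

We may therefore keep only the region $\sigma\ge\delta$, $|\ell-Y/\varepsilon^2|\le1/\varepsilon$. There $\sigma(\ell-t)\ge Y/4$ for large $m$, so $1-J_0\ge c>0$. In the same region part (c) gives
$$e^{-\ell}U_m^+(Y-\delta,\ell)\ge c\,\lambda_m\,b_m(Y-\delta)\,e^{-\delta\ell}\ge c'\,m^2B.$$
The interval in $\ell$ has length at least $2m$. Thus $I\ge c\,m^3B$, which dominates the error in (33). Since $P(n)$ is negative and of order $n$, the lower bound in (22) follows.

At fixed $t$ we have $\Lambda_{n-1}/\Lambda_n\le n^{C}e^{t-2nY}$. Hence $S^{(2n)}=\Delta_{n-1}-\Delta_n=-\Delta_n(1+o(1))$, which completes the proof. ∎
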